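# Exact Recovery of Quantum Phase Diagrams from Black-Box Ground States of a Few Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mapping the phase diagram of an unknown quantum system requires inferring infinite-size behavior from finite-size measurements. The language-model framework Phasonaut does this heuristically, with a budget of 4,000 expectation values on up to twelve spins. We show that the same kind of experiment permits exact, certified reconstruction for translation-invariant, finite-range chains whose couplings are affine in the control parameters. One protocol, which is not told the model, recovers three of Phasonaut's four quantum benchmark diagrams exactly, using at most 2,480 experiments on at most five spins. It recovers the fourth with error $O(2^{-k})$ from $2{,}397+3k$ experiments. For every range $r$, almost every family is determined by chains of at most $r$ spins, with fewer than four experiments per unknown coefficient. For each exactly recovered benchmark, four experiments verify a proposed model without a ground truth. All results are proved for exact expectation values.

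## I. Introduction

A phase diagram describes an infinite system, but measurements are made on finite ones. When the Hamiltonian is unknown, one must also decide what to measure and judge whether a phase has been missed.

Machine learning can distinguish phases with or without labels [1,2], and supervised classification has rigorous guarantees [3]. When the Hamiltonian is known, gradient-based searches [4] and language-model agents [5] explore its phases. Liu, Preskill and Huang give a certified quantum algorithm, which needs a classical description of the Hamiltonian family and a reference state in each gapped region [6].

Amelung, Nägele and Marquardt address the black-box problem with the two-agent framework Phasonaut [7]. Its diagrams carry no guarantee, and the authors note that they cannot easily be checked. Cai and Li prove a worst-case obstruction: for certain three-dimensional models, locating a transition to precision $\varepsilon$ from ground states requires side length of order $1/\varepsilon$ [8].

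Another route is to learn the Hamiltonian first. An eigenstate imposes linear equations on the couplings [9–11], and Qi and Ranard showed how one recoverable example implies generic recoverability at that size [9]. On short chains, however, one state supplies too few equations [12]. Generic statements also say nothing about a particular symmetric or integrable model, and every quantum benchmark of Ref. [7] is of that kind.

In this work, we use the parameter dependence of the ground state to overcome both difficulties. Analytic continuation connects ground and excited levels, as has been known since Bender and Wu [13]; see Ref. [14] for the algebraic geometry of eigenvectors. We show that ground states at a few random settings therefore constrain the couplings as strongly as whole sets of excited states. This gives an explicit protocol, a theorem for almost all families of any range, and proofs for all four quantum benchmarks.

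## II. Reconstruction method

### A. Setup

Let $\mathcal G_k$ be the real span of the $k$-site Pauli strings whose first and last letters are not the identity. A coupling vector of range $r$ is an element
$$\theta=(\theta^{(1)},\dots,\theta^{(r)})\in\mathcal D=\mathcal G_1\oplus\dots\oplus\mathcal G_r,\qquad m=\dim\mathcal D=3\cdot4^{r-1}.$$
We write $\theta_N$ for the sum of all translates of its terms that fit on an open chain of $N\ge1$ sites.

A *family* is an affine map $H$ from $\lambda=(A,B)\in\mathbb R^2$ to $\mathcal D$. We are promised only that the black box is such a family. For $r=3$ there are 144 unknown coefficients, and no on-site or reflection symmetry is assumed. Positive rescaling changes no ground state, so we recover $H$ up to that factor.

As in Ref. [7], one experiment selects $N$, $\lambda$ and a Hermitian operator $O$, and returns $\operatorname{Tr}\rho_N(\lambda)O$. Here $\rho_N(\lambda)$ is the normalized ground-space projector of $H_N(\lambda)$.

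We maintain a linear space $V$ of candidate families, initially all of them, using two operations.

- A **probe** measures the vector $v=\rho_N(\lambda)\phi$ for a random unit vector $\phi$. In an orthonormal basis starting with $\phi$, this is one column of $\rho_N(\lambda)$ and costs $2^{N+1}-1$ experiments. We then impose $[G_N(\lambda),vv^\dagger]=0$ on $G\in V$.
- A **test** measures $i[G_N(\lambda),O]$ for Gaussian random $G\in V$ and $O$. It costs one experiment. Almost surely, it returns zero only if every candidate commutes with $\rho_N(\lambda)$.

Since $v$ is a ground state, $H$ always remains in $V$. Hence $\dim V=1$ certifies the reconstruction. The sign is fixed by requiring the probed states to have lowest energy.

### B. Information in a window of parameters

Let $\chi_N(\lambda,E)=\det(E-H_N(\lambda))$. An open set $U_N$ is a *window* if, almost everywhere in it, the ground energy is simple and is a root of one fixed irreducible factor $f_N\in\mathbb C[A,B,E]$ of $\chi_N$. By analyticity, any connected open set with a simple ground state is a window. We call all roots of $f_N(\lambda,\cdot)$ *visible* eigenvalues.

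Fix windows for a finite set of sizes. A *witness* is a point $\lambda_*$ with $H(\lambda_*)\neq0$, together with at most $D_N$ simple visible eigenvalues for each size, having the following property. If every $\theta_N$ commutes with the corresponding eigenprojectors, then $\theta\in\mathbb R H(\lambda_*)$. The point need not lie in the windows, and the protocol does not need to know it.

**Theorem 1.** *Suppose $H$ has a witness and its values span at least two dimensions.*

*(a) Let $G:\mathbb R^2\to\mathcal D$ be polynomial. Suppose that, for each size, $G_N(\lambda)$ commutes with $\rho_N(\lambda)$ on a subset of $U_N$ of positive measure. Then $G=c(\lambda)H$ for a polynomial $c$, which is constant if $G$ is affine.*

*(b) For each size, make $3D_N+2$ probes at independent uniform points of a bounded open subset of $U_N$. Then $V=\mathbb RH$ with probability one.*

The proof is in Appendix B.

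### C. Protocol

For $r=3$, divide the domain $[-3,3]^2$ into 144 open squares of side $1/2$. A *round* draws a uniform point in a square and performs a test, followed by a probe at that point if the test is nonzero. A *visit* repeats rounds until a test returns zero. The protocol stops as soon as $\dim V=1$.

1. Visit the top right square for $N=1,\dots,5$, allowing at most $8,14,26,20,20$ rounds, respectively.
2. For $N=1,\dots,5$ in turn, visit every square with no limit on rounds.
3. Suppose $V$ now consists of multiples of one family plus arbitrary affine multiples of an on-site operator $Q$. Measure $Q_2$ at the centers of the 36 unit squares. Among vertical segments between neighboring centers on which the value changes, choose three whose midpoints span the largest triangle. Bisect each $k$ times. At a jump, two sectors of $Q_2$ have equal lowest energy, which fixes the coefficient of $Q$ there. Interpolate these three values.

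If $V$ has any other form, the protocol reports it as undetermined. Almost surely every probe lowers $\dim V$, so the protocol terminates. Its processing consists of linear algebra on small matrices.

## III. Results

### A. Application to generic models

**Theorem 2.** *Fix any range $r$. For Lebesgue-almost every family and every nonempty bounded open set of parameters, $3\cdot2^N+2$ random probes in that set at each size $N\le r$ determine the family with probability one. They use*
$$\sum_{N=1}^r(3\cdot2^N+2)(2^{N+1}-1)<9\cdot4^r=4\cdot 3m$$
*experiments, where $3m$ is the number of unknown coefficients.*

The proof is in Appendix C. For $r=3$ the count is 512. At a single setting, the ground states of these sizes give at most 22 equations for 47 coupling ratios, so varying the parameters is essential.

The open set may lie entirely within one phase. Its data nevertheless fix the Hamiltonian at every parameter value and every length.

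### B. Benchmarking

Appendix A lists the benchmarks. Accuracy is the mean intersection-over-union of the predicted and true phase regions, as in Ref. [7].

**Theorem 3.** *With probability one, the protocol recovers the Ising, XY and cluster benchmark families exactly. It recovers the XXZ exchange couplings exactly and the XXZ field with uniform error $O(2^{-k})$. It satisfies the following bounds.*

| Model | Phasonaut [7], budget 4,000, $N\le12$ | Experiments here | Largest $N$ | Accuracy |
|---|---|---|---|---|
| Ising with perpendicular field | Spurious phase in all five runs | $\le1{,}200$ | 4 | $1$ |
| Transverse-field XY | Phase descriptions exchanged in some runs | $\le1{,}200$ | 4 | $1$ |
| Cluster Ising | Topological phase found in two of five runs | $\le2{,}480$ | 5 | $1$ |
| XXZ | Boundaries vary between runs | $\le2{,}397+3k$ | 5 | $1-O(2^{-k})$ |

The proof is in Appendices D and E. The accuracy refers to the diagram computed from the recovered couplings by the known exact solutions [15,16]. These also supply the order parameters and identify the topological phase. One ablation run in Ref. [7] reached full accuracy by guessing its model. Theorem 3 replaces that guess with a certificate.

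The reconstruction does not rely on integrability. Appendix E applies to any range-three family that contains a transverse-field Ising line within its window. Examples are
$$\sum_j(Z_j+AX_jX_{j+1}+BX_j)\quad\text{and}\quad\sum_j(Z_j+AX_jX_{j+1}+BX_jX_{j+2}).$$
Their ground states are simple everywhere by the Perron–Frobenius theorem, and both families are recovered with at most 1,200 experiments.

The dependence on $k$ for XXZ is unavoidable. Suppose the field has an unknown constant offset. As the offset varies, an experiment has at most $2N+1$ outcomes, one for each magnetization sector or crossing. A deterministic protocol with $N\le12$ therefore needs $\Omega(k)$ experiments to reach field error $2^{-k}$.

### C. Verification without a ground truth

Theorem 1 also gives a check in the style of polynomial identity testing [17].

**Corollary 4.** *Let a proposed family $\widehat H$ satisfy the hypotheses of Theorem 1. For each size, choose a random point of its window and measure the ground projector predicted by $\widehat H$ in the black box. If the black box is a positive multiple of $\widehat H$, every outcome is one. For any other family of the same range, some outcome is less than one with probability one.*

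*Proof.* An outcome of one forces the true Hamiltonian to commute with the predicted projector. If acceptance has positive probability, Theorem 1(a), applied to $\widehat H$, gives $H=c\widehat H$ with constant $c$. A nonpositive $c$ cannot give outcome one. ∎

The Ising, XY and cluster witnesses each use four sizes. Four experiments therefore verify any of these models, and with it the entire infinite-size diagram. The proposal may come from any source, including a language-model agent.

### D. Failure modes and limitations

Our promise is more information than Phasonaut receives. Some promise is necessary for any guarantee. For example, a large term $\sum_j X_jZ_{j+1}\cdots Z_{j+11}X_{j+12}$ is invisible at $N\le12$, yet it removes every transition of the XY benchmark from the domain.

The zero tests and the exactness claims require exact expectation values. Reconstruction from fixed probes is stable to small errors. Write their equations as $L\Theta=0$, where $\Theta$ is the unit coefficient vector of $H$ and spans the kernel. Measurement errors of size $\varepsilon$ give a matrix $\widetilde L$ with $\|\widetilde L-L\|=O(\varepsilon)$. Let $\widetilde\Theta$ be its least right singular vector and $\sigma_2$ its second smallest singular value. Then
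$$\sigma_2\sin\angle(\Theta,\widetilde\Theta)\le\|\widetilde L\Theta\|\le\|\widetilde L-L\|.$$
The value $\sigma_2$ can be computed from the data, but we do not bound it in advance. Noisy data also cannot exclude arbitrarily weak symmetry-breaking terms.

For a model that is not exactly solved, we obtain the Hamiltonian, and its diagram still has to be computed. That task is uncomputable for general lattice models [18]. Finally, we do not treat the classical benchmarks of Ref. [7], and we report no numerical runs.

## IV. Discussion and conclusion

Under a promise of locality, translation invariance and affine control, ground states of a few spins determine the quantum benchmark diagrams of Ref. [7]. The protocol uses less than the original budget and shorter chains, and it has no finite-size error. For almost every family, it reduces black-box discovery to the known-Hamiltonian problem studied in Refs. [4–6]. In these chains, obstructions like that of Ref. [8] are confined to a set of families of measure zero.

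Quantitative bounds on $\sigma_2$ would turn these results into shot counts for quantum simulators. They would also guide the choice of control settings.

## Appendix A: Models

With sums over adjacent sites of an open chain, the benchmarks are
$$\begin{aligned}
H_{\rm Ising}&=A\sum ZZ-\sum(2BX+Y),\\
H_{\rm XY}&=-\tfrac14\sum\big[(1+A)XX+(1-A)YY\big]-\tfrac B2\sum Z,\\
H_{\rm cluster}&=A\sum XZX+B\sum Z,\\
H_{\rm XXZ}&=-\tfrac14\sum(XX+YY+A\,ZZ)-B\sum Z.
\end{aligned}$$
The first three are free-fermion chains. Their phase boundaries are, respectively, $A^2=1+4B^2$; the lines $|B|=1$ with the segment $A=0$, $|B|<1$; and $|A|=|B|$ [7,15,16]. The XXZ diagram follows from the Bethe ansatz [16]. At fixed $A$ it has at most four transitions in $B$.

## Appendix B: Proof of Theorem 1

**Lemma 5.** *If a polynomial $F(\lambda,E)$ is nonzero at some point of $\{f_N=0\}$, then it is nonzero at the ground energy for almost every $\lambda\in U_N$.*

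*Proof.* The irreducible polynomial $f_N$ does not divide $F$. Their resultant in $E$ is therefore a nonzero polynomial in $\lambda$. It vanishes whenever they share a root, and its real zero set has measure zero. ∎

Let $P_N(\lambda,E)$ be the adjugate of $E-H_N(\lambda)$. At a simple eigenvalue, it is a nonzero multiple of the eigenprojector. The real and imaginary parts of
$$[G_N(\lambda),P_N(\lambda,E)]=0\tag{B1}$$
are linear in $G$ and polynomial in $(\lambda,E)$.

Every point near $\lambda_*$ is also a witness. Indeed, simple visible eigenvalues and their projectors continue analytically, the rank of the linear conditions cannot drop locally, and $H(\lambda)$ always satisfies them.

*(a)* By Lemma 5, Eq. (B1) holds at all visible eigenvalues. Hence $G(\lambda)$ is parallel to $H(\lambda)$ near $\lambda_*$. This is a polynomial identity, so it holds everywhere.

The family $H$ has two linearly independent affine coefficients $\ell_1,\ell_2$, which are coprime. The corresponding coefficients of $G$ satisfy $G_1\ell_2=G_2\ell_1$, so $c=G_1/\ell_1$ is a polynomial. One of the $\ell_i$ is nonconstant, so $c$ is constant when $G$ is affine.

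*(b)* Choose three affinely independent witness points $\lambda_i$. Imposing Eq. (B1) at their eigenvalues uses $3D_N$ pairs $(\lambda,E)$ per size, with repetitions if needed. It forces $G(\lambda_i)\in\mathbb RH(\lambda_i)$. The system therefore has a nonzero minor of order $3m-3$.

This minor is a polynomial in each pair separately. Replace the pairs, one at a time, by independent random pairs consisting of a point and its ground energy. By Lemma 5, the minor stays nonzero almost surely. Thus the first $3D_N$ probes at each size leave $\dim V\le3$.

If $G\in V\setminus\mathbb RH$, part (a) gives a size at which almost every probe excludes $G$. One further probe at each size therefore lowers $\dim V$. Doing this twice leaves $V=\mathbb RH$. ∎

## Appendix C: Proof of Theorem 2

*Irreducibility.* For $N\le r$, we first show that $\chi(\theta,E)=\det(E-\theta_N)$ is irreducible over $\mathbb C$.

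Consider products $R=R_1\otimes\dots\otimes R_N$, where each factor has rank at most one and $R_1,R_N$ are traceless. They form an irreducible variety that spans $\mathcal G_N\otimes\mathbb C$. Adding $sR$ to $\theta^{(N)}$ changes $\theta_N$ by a matrix of rank at most one. Hence $\chi$ has degree at most one in $s$.

Suppose $\chi=fg$ with both factors nonconstant. For each $R$, either $\partial_Rf\equiv0$ or $\partial_Rg\equiv0$. Both conditions are linear in $R$, so one of them, say the second, holds on the whole irreducible variety. Then $g$ is independent of $\theta^{(N)}$.

Since $\chi$ is monic in $E$, the factor $g$ has positive degree in $E$. At $\theta=0$ its roots are zero, so zero is also an eigenvalue of $Z^{\otimes N}$. This is a contradiction.

We now use Bertini's theorem [19]: under a surjective morphism from an irreducible variety to projective space, the preimage of a general plane is irreducible. Apply it to the projection $\{\chi=0\}\to\mathbb P^{m-1}$. A general plane is also not contained in the discriminant of $\chi$. Thus $\chi_N(\lambda,E)$ is irreducible for almost every family. Every open set is then a window, and every eigenvalue is visible.

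*A witness.* For $2\le N\le r$, we claim that, for almost every $\theta$, no nonzero $K\in\mathcal G_N$ commutes with $\theta_N$. This is a polynomial rank condition, so one example suffices. Take
$$\theta_N=\sum_jZ_j+\sum_y t_y\,X\otimes|y\rangle\langle y|\otimes Z,$$
where $y$ runs over the basis states of the middle sites and the real $t_y$ are generic.

This operator commutes with $Z_2,\dots,Z_N$. Its eigenvalues $\sum_{j\ge2}z_j\pm\sqrt{1+t_y^2}$ are distinct. A commuting $K$ must therefore commute with $Z_2,\dots,Z_N$ as well, and so
$$K=\sum_y k_y\otimes|y\rangle\langle y|\otimes Z$$
with traceless $k_y$. Each $k_y$ commutes with both $Z+t_yX$ and $Z-t_yX$, so it vanishes.

Now let $\theta$ be generic, and let $\theta'_N$ commute with $\theta_N$ for all $N\le r$. Size one gives $\theta'^{(1)}=c\theta^{(1)}$. If $\theta'-c\theta$ has no terms shorter than $N$, its size-$N$ operator lies in $\mathcal G_N$ and vanishes by the claim. Induction gives $\theta'=c\theta$.

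Hence $\lambda_*=0$ is a witness for almost every family, with $D_N=2^N$. Theorem 1(b) applies. The number of experiments is $8(4^r-1)+2^{r+1}-2-2r<9\cdot4^r$. ∎

## Appendix D: Witnesses for the benchmarks

We consider three operators:
$$\begin{aligned}
H^{I}&=h\sum Z+J\sum XX,\\
H^{C}&=h\sum Z+J\sum XZX,\\
H^{X}&=h\sum Z+\tfrac\kappa2\sum(XX+YY)+\Delta\sum ZZ.
\end{aligned}$$
Bit strings denote basis states, with $Z|0\rangle=|0\rangle$. Define
$$e=0000,\quad \bar e=1111,\quad p=1100+0011,\quad q=1010+0101,\quad u=0110,\quad w=1001,$$
and
$$\begin{gathered}x_0=00000,\quad x_1=10100+00101,\quad x_2=01010,\\ x_3=10001,\quad x_4=11110+01111,\quad x_5=11011.\end{gathered}$$
We use the following invariant subspaces. For $H^X$, the field only shifts $E$ and is omitted from the polynomials.

| Operator | Basis | Characteristic polynomial |
|---|---|---|
| $H^I$ | $0$ | linear |
| | $00,\ 11$ | $E^2-4h^2-J^2$ |
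| | $000,\ 101,\ 110+011$ | $(E-3h)(E+h)^2-4J^2(E-h)$ |
| | $e,\bar e,p,q,u,w$ | $(E^2-J^2)^2(E^2-9J^2)-16h^2E^2(E^2-5J^2)$ |
| $H^C$ | $0$ and $00$, separately | linear |
| | $000,\ 101$ | $(E-3h)(E+h)-J^2$ |
| | $x_0,\dots,x_5$ | degree six, see below |
| $H^X$ | $0$, $00$, $000$ and $10+01$, separately | linear |
| | $010,\ 100+001$ | $E(E+2\Delta)-2\kappa^2$ |
| | $p,\ q,\ u+w$ | $(E^2-\Delta^2)(E+3\Delta)-\kappa^2(5E-3\Delta)$ |

*Irreducibility.* After one coupling is set to one, each displayed nonlinear polynomial has the form $P(E)-s^2R(E)$, where $s$ is the other coupling. In each case $P,R$ are coprime and $P/R$ is not a square in $\mathbb C(E)$. These polynomials are therefore irreducible.

Conjugation by the product of controlled-$Z$ gates between all even sites $i$ and odd sites $j>i$ turns $H^C$ into two decoupled copies of $H^I$. It maps the span of the $x_i$ to the tensor product of the three-site and two-site Ising subspaces. Their polynomials have coprime degrees, so the Galois group is transitive on pairs of roots. The six sums are generically distinct, so the degree-six polynomial is irreducible too.

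**Proposition 6.** *Let $r=3$. Suppose $\theta\in\mathcal D$ preserves each listed subspace of one operator and acts there as a real matrix commuting with that operator. For $H^I$ or $H^C$ with $hJ\ne0$, $\theta$ is a multiple of that operator. For $H^X$ with $\kappa\Delta\neq0$, it lies in the span of $H^X$ and $\sum Z$.*

The hypothesis holds whenever the eigenvalues in these subspaces are simple and $\theta_N$ commutes with their projectors, because the eigenvectors are real.

*Proof.* Let $z_j=\pm1$ be the $Z_j$ eigenvalue of a basis state $x$, with $z_j=0$ outside the chain. The diagonal element of $\theta_N$ is
$$d_x=a_1\sum z_j+a_2\sum z_jz_{j+1}+a_3\sum z_jz_{j+2}+a_4\sum z_jz_{j+1}z_{j+2}.$$
The off-diagonal amplitudes are listed below. Reverse processes have conjugate amplitudes.

| Process | Amplitude |
|---|---|
| $0\to1$ at $j$ | $\alpha+\sum_\pm(\alpha_1^\pm z_{j\pm1}+\alpha_2^\pm z_{j\pm2}+\alpha_3^\pm z_{j\pm1}z_{j\pm2})+\alpha_4z_{j-1}z_{j+1}$ |
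| $00\to11$ at $j,j+1$ | $\beta+\beta^-z_{j-1}+\beta^+z_{j+2}$ |
| $10\to01$ at $j,j+1$ | $\gamma+\gamma^-z_{j-1}+\gamma^+z_{j+2}$ |
| $0s0\to1s1$ | $\delta_s$ |
| $1s0\to0s1$ | $\eta_s$ |
| Three adjacent flips | One constant for each pair of complementary triples |

The four real and 22 complex constants account for all 48 couplings. Different processes send a given basis state to different basis states.

*Odd numbers of flips.* These leave the listed subspaces in all three cases. Acting on $0$, $00$ and $000$ gives
$$\alpha=\alpha_1^\pm=\alpha_4=0,\qquad\alpha_2^\pm+\alpha_3^\pm=0,$$
and removes the process $000\to111$.

Flipping an end spin of $0110$, $01010$ or $010$, for $H^I$, $H^C$ or $H^X$ respectively, gives $\alpha_2^\pm=\alpha_3^\pm$. Thus all single flips vanish. The other triple flips vanish by acting on $101$ and $1001$ for $H^I$, on $101$ and $10001$ for $H^C$, and on $010$ and $100+001$ for $H^X$.

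*The Ising case.* Commutation at $N=2$ gives $(a_1,\beta)\propto(h,J)$. Subtract a multiple of $H^I$ so that $a_1=\beta=0$.

The images of $000$, $101$, $1001$, $0110$ and $1111$ are real and reflection symmetric. Hence all remaining constants are real, with $\beta^\pm=b$ and $\gamma^\pm=g$. At $N=4$ the actions are:

| State | $\sum XX$ | Off-diagonal part of $\theta_4$ | Diagonal element |
|---|---|---|---|
| $e$ | $p+u$ | $bp+2bu+\delta_0q$ | $3a_2+2a_3+2a_4$ |
| $\bar e$ | $p+w$ | $-bp-2bw+\delta_1q$ | $3a_2+2a_3-2a_4$ |
| $p$ | $2e+2\bar e+q$ | $2be-2b\bar e+\gamma q+2\eta_1u+2\eta_0w$ | $a_2-2a_3$ |
| $u$ | $e+q$ | $2be+(\gamma-g)q+\eta_1p$ | $-a_2-2a_3+2a_4$ |
| $w$ | $\bar e+q$ | $-2b\bar e+(\gamma+g)q+\eta_0p$ | $-a_2-2a_3-2a_4$ |
| $q$ | $p+2u+2w$ | $2\delta_0e+2\delta_1\bar e+\gamma p+2(\gamma-g)u+2(\gamma+g)w$ | $-3a_2+2a_3$ |

The $\bar e$ component of $[\theta_4,H^I_4]e=0$ gives $b=0$. The other components, and those of $[\theta_4,H^I_4]\bar e=0$, give $\eta_0=\delta_0$, $\eta_1=\delta_1$ and
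$$\begin{aligned}
d_e-d_p&=\delta_1-\delta_0,& d_e-d_u&=2(\delta_1-\delta_0),& J(2\gamma-g)&=-4h\delta_0,\\
d_{\bar e}-d_p&=\delta_0-\delta_1,& d_{\bar e}-d_w&=2(\delta_0-\delta_1),& J(2\gamma+g)&=4h\delta_1.
\end{aligned}$$
Both $d_e-d_u$ and $d_{\bar e}-d_w$ equal $4(a_2+a_3)$. It follows that $\delta_0=\delta_1=\delta$, then $a_2=a_3=a_4=\gamma=0$, and $Jg=4h\delta$.

Finally, $\langle101|[\theta_3,H^I_3]|000\rangle=4h\delta-2Jg=0$. Therefore $\delta=g=0$, and the remainder vanishes.

*The cluster case.* Flipping two adjacent spins leaves the subspaces. The states $00$ and $000$ give $\beta=\beta^\pm=0$. The state $101$ gives $\gamma=\gamma^\pm$, and $10001$ gives $\gamma+\gamma^\pm=0$. All adjacent pair flips therefore vanish.

Commutation at $N=3$ gives $(a_1+a_2,\delta_0)\propto(h,J)$. Subtract a multiple of $H^C$ so that $a_1+a_2=\delta_0=0$. The images of $x_2,x_3,x_5$ show that $\delta_1,\eta_0,\eta_1$ are real. At $N=5$ the actions are:

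| State | $\sum XZX$ | Off-diagonal part of $\theta_5$ |
|---|---|---|
| $x_0$ | $x_1+x_2$ | $0$ |
| $x_1$ | $2x_0+2x_3-x_4$ | $\delta_1x_4+2\eta_0x_3$ |
| $x_2$ | $x_0-x_4$ | $\delta_1x_4$ |
| $x_3$ | $x_1+x_5$ | $\eta_0x_1$ |
| $x_4$ | $-x_1-2x_2-2x_5$ | $\delta_1x_1+2\delta_1x_2+2\eta_1x_5$ |
| $x_5$ | $x_3-x_4$ | $\eta_1x_4$ |

Commutation on $x_0$ gives $\delta_1=\eta_0=0$. Commutation on $x_3$ then gives $\eta_1=0$. So $\theta_5$ is diagonal, and its six values agree because $H^C_5$ connects the six states. Now
$$d_{x_1}-d_{x_2}=2(a_2-a_3),\quad d_{x_1}-d_{x_4}=4(a_1-a_2),\quad d_{x_3}-d_{x_5}=4(a_1-a_4).$$
Together with $a_1+a_2=0$, this makes every $a_i$ zero.

*The XXZ case.* Pair creation leaves the subspaces. The states $00$, $000$ and $010$ give $\beta=\beta^\pm=\delta_0=\delta_1=0$. The images of $10+01$, $010$ and $100+001$ show that $\gamma$, $\gamma^\pm=g$ and $\eta_0$ are real. Sizes $N\le3$ thus leave at most nine real constants: the four $a_i$, then $\gamma,g,\eta_0$, and the complex $\eta_1$.

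The image of $u+w$ shows that $\eta_1$ is real. Subtract multiples of $H^X$ and $\sum Z$ so that $\gamma=a_1=0$. The Ising table now applies with $b=\delta_0=\delta_1=0$. Requiring the images of $p$, $u+w$ and $q$ to stay in the subspace gives $\eta_0=\eta_1=\eta$, $a_4=0$ and $g=0$.

With $o=u+w$, the operator $H^X_4$ acts by
$$p\mapsto\Delta p+\kappa q,\qquad o\mapsto-\Delta o+2\kappa q,\qquad q\mapsto-3\Delta q+\kappa p+2\kappa o.$$
The $o$ component of $[\theta_4,H^X_4]p$ is $4\Delta\eta$, so $\eta=0$. Then $d_p=d_q=d_u$, which gives $a_2=a_3=0$. ∎

## Appendix E: Proof of Theorem 3

*Families containing an Ising or cluster line.* For $h\ne0$, the ground state of $H^I$ is simple by the Perron–Frobenius theorem in the $X$ basis. The same holds for $H^C$ by the decoupling above.

Uniform on-site rotations preserve $\mathcal D$, so we may take $h<0$. At $J=0$ the ground state is $0\cdots0$. By continuity it stays in the listed invariant subspace for all $J$.

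Suppose a connected open set with simple ground states meets a line on which $H$ is, up to a fixed uniform rotation, $H^I$ or $H^C$. Assume $h\ne0$ at the intersection and that $h:J$ is nonconstant along the line. The polynomial of each listed subspace stays irreducible on that line, since this restriction is a dehomogenization.

That polynomial vanishes at the ground energy on an interval. By the resultant argument of Lemma 5, it divides the restriction of $f_N$. It does not divide the restriction of $\partial_E\chi_N$, because the ground energy is simple. Hence, at a generic point of the line, all eigenvalues in the subspace are simple and visible.

Proposition 6 makes this point a witness. For $H^I$, the sizes are $1,2,3,4$ with $D_N=1,2,3,6$. For $H^C$, they are $1,2,3,5$ with $D_N=1,1,2,6$.

The first three benchmarks have such lines.

- For $H_{\rm Ising}$, the whole plane is a window. Any line of constant $B$ is a rotated Ising line.
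- For $H_{\rm cluster}$, use the window $B>0$ and the line $B=1$.
- For $H_{\rm XY}$, use $B>1$ and the line $A=1$. Its fermionic mode energies are, up to scale, the singular values of a tridiagonal matrix with diagonal $B$ and off-diagonals $(1\pm A)/2$. The symmetric part is positive definite for $B>1$. There is no zero mode, so the ground state is simple.

Each window contains the top right square. If a visit ends with a zero test, Lemma 5 shows that, almost surely, all candidates already satisfy the constraints that further probes there would impose. Otherwise the visit makes at least $3D_N+2$ probes at each witness size. Theorem 1(b) gives $V=\mathbb RH$ in Step 1.

A round costs at most $2^{N+1}$ experiments. Sizes up to four cost at most
$$8\cdot4+14\cdot8+26\cdot16+20\cdot32=1{,}200.$$
Size five adds at most $20\cdot64=1{,}280$. The recovered families are exact, so their diagrams have accuracy one.

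*XXZ: ground states.* Here $\kappa=-1/2$, $\Delta=-A/4$ and $h=-B$. In the top right square, $0\cdots0$ minimizes every bond and field term and is the unique ground state.

The remaining listed subspaces contain the ground states in the square $(-3,-5/2)\times(0,1/2)$, where $5/8<\Delta<3/4$. To check this, note that the lowest state of each magnetization sector is simple and positive by Perron–Frobenius. It is therefore reflection symmetric, and spin-flip symmetric at zero magnetization. Since $B>0$, only nonnegative magnetizations compete.

- For $N=2$, the energy $-\Delta-\tfrac12$ of $10+01$ is below the polarized energy $\Delta-2B$.
- For $N=3$, the one-flip energy is at most $-2\Delta-B$, below the polarized energy $2\Delta-3B$.
- For $N=4$, trial states in the span of $q$ and $o$ give energy at most $-2\Delta-\sqrt{\Delta^2+1}$. This is below the polarized energy $3\Delta-4B$ and the one-flip energy
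$$-\tfrac14-\sqrt{(\Delta+\tfrac14)^2+\tfrac14}-2B.$$
The last comparison uses $2\Delta>5/4$, $2B<1$ and $(\Delta+\tfrac14)^2+\tfrac14<\Delta^2+1$.

Lemma 5 and Proposition 6 now show that, after Step 2 has completed size four, every candidate satisfies $G(\lambda)\in\operatorname{span}\{H(\lambda),\sum Z\}$. The exchange coefficients of $H$ are a nonzero constant and a multiple of $A$, so affinity forces
$$G=cH+\ell(\lambda)\sum Z,$$
with $c$ constant and $\ell$ affine. All these families commute with $H$, so $\dim V=4$. The recorded state $10+01$ fixes the sign of $c$.

*XXZ: count.* A polarized probe at size $N\le3$ imposes $2^{N+1}-2$ independent conditions on the length-$N$ couplings at that point. Three random points impose them on the whole affine family. They also make the polarized state an eigenvector at every larger size.

Step 1 therefore costs $3(4+8+16)+5=89$ experiments and leaves $\dim V=144-3(2+6+14)=78$.

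Step 2 makes $5\cdot144=720$ zero tests and at most $78-4=74$ probes. After size three, the nine-constant bound in Appendix D gives $\dim V\le27$. At most 23 probes then occur at size four, and none at size five. Rounds with probes cost at most $51\cdot16+23\cdot32=1{,}552$ experiments.

Step 3 adds $36+3k$. The total is at most $2{,}397+3k$.

*XXZ: error.* At $N=2$, the magnetization jumps at $B=\pm(1-A)/4$ for $A<1$, and at $B=0$ for $A>1$. Step 3 selects the segments containing $(-5/2,\pm7/8)$ and $(5/2,0)$. Bisection determines the field at three points near these with error at most $2^{-k}$. They form a fixed nondegenerate triangle, so affine interpolation has error $O(2^{-k})$ throughout the domain.

The recovered family is exactly XXZ with this error in $B$. Each vertical line meets at most four phase boundaries, so the mislabeled area is $O(2^{-k})$. Every true phase has positive area, and the accuracy is $1-O(2^{-k})$. ∎
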